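# Tight Approximations for the Memory High-Water Mark of Parallel Programs with Arbitrary Dependencies

Claude

*Autonomous unpublished manuscript*

## Abstract

Before running a parallel program on $p$ processors, one would like to know how much memory it can consume under the worst schedule. For fork-join programs, Kaler, Kuszmaul, Schardl, and Vettorel showed how to test this quantity, the *memory high-water mark* (MHWM), against a threshold in linear time and within a factor of 2. They left open the approximation problem for arbitrary DAGs, such as those created by futures, pipelines, and dataflow tasks.

This paper solves that problem. For a program of work $T_1$ with $k$ dependencies outside its fork-join structure, we give a deterministic threshold algorithm with approximation factor 3. It makes one $O(T_1)$-time online pass and then computes one minimum cut in a graph of size $O(k)$, so its running time is almost linear on every DAG. The factor improves to 2 for DAGs of fork-join tasks. It also improves to 2, in polynomial time, for every fixed $p$.

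We give matching lower bounds. For fixed $p$, beating 2 is NP-hard. Beating 3 in general, or 2 on task DAGs, would give a constant-factor approximation for Densest $k$-Subgraph. The first two bounds use the recently proved Unique Games Theorem. Our algorithms assume that a worker may switch threads at either end of a non-fork-join dependency. Without this assumption, even an $n^{1-\varepsilon}$-approximation is NP-hard.

## 1 Introduction

The memory used by a parallel program depends on its schedule, so measuring one run says little about the next. The $p$-processor **memory high-water mark** $H_p$ is the largest memory usage over all $p$-processor executions on a given input. Kaler, Kuszmaul, Schardl, and Vettorel [9] gave two online algorithms for fork-join programs of work $T_1$. One computes $H_p$ exactly in $O(T_1p)$ time. The other takes a threshold $M$ and, in $O(T_1)$ time, certifies either that $H_p\le M$ or that $H_p>M/2$.

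Both algorithms need the computation DAG to be series-parallel, and a single future can destroy that property. The closing question of [9] asks for approximation algorithms on arbitrary DAGs. For general DAGs of tasks, the problem is polynomial when $p=\infty$ [13] and NP-hard when $p$ is part of the input [2]. To our knowledge, no constant-factor guarantee was known once memory can outlive the task that allocates it.

We show that arbitrary dependencies can be handled with constant overhead per instruction, plus a cost that is almost linear in the number of such dependencies. We also identify the best possible approximation factors.

### 1.1 Memory Consumption of Programs with Futures

Figure 1 shows what changes when a program leaves the fork-join model.

```
Pair(f, g)
1  spawn { get(f); a = malloc(1) }
2  get(g); b = malloc(1)
3  sync
4  free(a); free(b)
```
*Figure 1: A routine that can hold either block, but not both, without occupying a worker.*

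Suppose that `f` is ready and `g` is not. The child allocates its block and returns, the parent is suspended on line 2, and one byte stays allocated with no worker present. The same happens with the roles reversed. If both threads get their values, however, the second one to reach the `sync` carries on to line 4. Holding both bytes therefore occupies a worker. Thus $N\ge p$ parallel calls can hold $N+p$ bytes, although an analysis of dependencies alone would report $2N$.

This "either but not both" behavior interacts with the dependencies among the futures. It makes the problem hard to approximate even on one processor.

### 1.2 Algorithms for Memory High-Water Mark

We model a program as a fork-join skeleton with additional *cross edges*, whose endpoints are scheduling points called *gates*. Every DAG can be written this way, and without gates our $H_p$ equals that of [9]. Let $k$ be the number of gates plus the number of cross edges.

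Our main algorithm, ApproxCut, certifies either that $H_p\le M$ or that $H_p>M/3$ (Theorem 4.1). Its online pass takes $O(T_1)$ time and $O(D+k)$ space, where $D$ is proportional to the call-stack depth. One minimum cut of size $O(k)$ finishes the computation. For $k=0$, the factor is 2 and we recover the time and space bounds of [9].

The algorithm replaces the limit of $p$ workers by a price per worker. This alone is not enough, because Figure 1 shows that the number of busy workers is not a linear function of the program's progress. We therefore waive the price at spawns and syncs that have gates on both sides. The resulting objective is linear. The main structural result, Theorem 3.1, bounds the loss: a relaxed state that pays for $q$ workers uses no more memory than $\max(2,\lceil q/p\rceil)$ genuine $p$-processor states together. One family of states repairs both the waived workers and the excess workers, which is why the factor is 3 rather than $2\cdot2$.

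### 1.3 Limits of Approximation

An $\alpha$-approximation outputs a number between $H_p$ and $\alpha H_p$. The table summarizes our results. Here $n$ is the number of strands and DkS is Densest $k$-Subgraph.

| Programs | Factor achieved | A smaller constant factor implies |
|---|---|---|
| Arbitrary, $p$ in the input | 3, in almost-linear time | an $O(1)$-approximation for DkS |
| Arbitrary, $p$ fixed | 2, in polynomial time | P = NP |
| DAGs of fork-join tasks | 2, in almost-linear time | an $O(1)$-approximation for DkS |

The first two lower bounds use the Unique Games Theorem, proved in a recent preprint [15]. They can also be read as conditional on the Unique Games Conjecture. A constant-factor approximation for DkS would refute the Small Set Expansion Hypothesis [17]. It would also give a $2^{N^{1-\gamma}}$-time algorithm for $N$-variable 3SAT, for some $\gamma>0$ [12]. We do not prove that the factor 3 is optimal under P ≠ NP alone.

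### 1.4 Outline

Section 2 defines the problem. Section 3 analyzes the relaxation, and Section 4 computes it. Section 5 proves the lower bounds. Section 6 discusses related work, and Section 7 concludes. Appendix A justifies the definition of $H_p$.

## 2 Problem Formalization

This section extends the model of [9] to arbitrary dependencies.

**The DAG model with gates.** The **skeleton** of a program is a binary tree whose nodes are called **components**. Each internal component is a series combination $A;B$ or a parallel combination $A\parallel B$ of its left and right children. The $n$ leaves are **strands**, of two kinds.

- A **work strand** $e$ has an integer net allocation $t(e)$ and an integer peak $m(e)\ge\max(0,t(e))$.
- A **gate** has $m=t=0$.

A **cross edge** $(g,h)$ between two gates says that $h$ cannot be passed until $g$ has been reached. For example, $g$ fulfills a future and $h$ waits for it. We have $n+k=O(T_1)$.

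"Inside $C$" includes $C$ itself. A component is **gated** if there is a gate inside it, and **plain** otherwise.

Each component $C$ has two **events**, $\mathrm{in}(C)$ and $\mathrm{out}(C)$. The **event graph** has the following arcs.

- For a strand $e$: $\mathrm{in}(e)\to\mathrm{out}(e)$.
- For $C=A;B$: $\mathrm{in}(C)\to\mathrm{in}(A)$, $\ \mathrm{out}(A)\to\mathrm{in}(B)$, and $\mathrm{out}(B)\to\mathrm{out}(C)$.
- For $C=A\parallel B$ and each child $Z$: $\mathrm{in}(C)\to\mathrm{in}(Z)$ and $\mathrm{out}(Z)\to\mathrm{out}(C)$.
- For a cross edge $(g,h)$: $\mathrm{in}(g)\to\mathrm{out}(h)$.

We assume that this graph is acyclic, so the program cannot deadlock.

**States and load.** A **state** is a set of events closed under predecessors. A component is **fresh**, **open**, or **done** in a state according to whether the state contains zero, one, or two of its events. Equivalently, a state assigns one of these three statuses to each component, subject to two rules.

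- **(R1)** The children of a fresh component are fresh, and the children of a done component are done. In $A;B$, if $B$ is not fresh then $A$ is done.
- **(R2)** For a cross edge $(g,h)$, if $h$ is done then $g$ is not fresh.

A **tip** is an open component with no open child. Tips mark where the threads stand. Every open component has a tip inside it, and distinct tips have disjoint subtrees.

A worker may put a thread aside at a gate. Everywhere else it must stay with the thread, as in the busy-leaves property of work stealing [4]. In particular, the last worker to reach a sync continues past it. We accordingly define $\mathrm{load}(x)$ to be the number of tips of $x$ that are not gates.

**The $p$-processor memory high-water mark.** The **memory** of a state is
$$\mu(x)=\sum_{e\text{ done}}t(e)+\sum_{e\text{ open}}m(e),$$
where $e$ ranges over strands. This is a sum of event weights: $\mathrm{in}(e)$ weighs $m(e)$, $\mathrm{out}(e)$ weighs $t(e)-m(e)$, and all other events weigh zero. For $p\ge1$, define
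$$H_p=\max\{\mu(x):\mathrm{load}(x)\le p\}.$$
Appendix A shows that every state in this maximum occurs in some $p$-processor execution, and that the definition agrees with [9] on plain programs.

**The non-negativity property.** As in [9], we assume that a program never frees more than it has allocated. That is, $\mu(x)\ge0$ for every state $x$.

**Task graphs.** Take any DAG whose vertices $v$ carry plain components $B_v$. Its **task graph** is the parallel combination of the components $g_v;B_v;g_v'$, where $g_v$ and $g'_v$ are gates, with a cross edge $(g_u',g_v)$ for each edge $(u,v)$. When each $B_v$ is one strand, $H_p$ is the worst memory usage over all schedules that run at most $p$ tasks at once. This is essentially the setting of [2].

**Input conventions.** The skeleton is read in preorder, and $D$ is the largest number of left edges on a root-to-leaf path. If statements and spawns are bracketed to the right, preorder is the serial execution order and $D$ is proportional to the call-stack depth. Let $U=n+p+\sum_e(m(e)+|t(e)|)$. We assume that $O(\log U)$-bit numbers fit in $O(1)$ words.

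## 3 A Relaxation with Bounded Loss

This section defines a relaxed count of workers and compares it with the load.

A **junction** is a parallel component whose two children are both gated. A tip is **charged** if it is neither a gate nor a junction. Let $c(x)$ be the number of charged tips of $x$. Then $c(x)\le\mathrm{load}(x)$, but the load can be arbitrarily larger.

**Theorem 3.1.** *Every state $x$ satisfies*
$$\mu(x)\le\max\bigl(2,\lceil c(x)/p\rceil\bigr)\cdot H_p .$$
*If no tip of $x$ is a junction, the 2 can be replaced by 1.*

The proof covers $x$ by states of load at most $p$, in the sense of the next lemma. An arc **leaves** a state if the state contains its tail but not its head.

**Lemma 3.2.** *Let $x,y_1,\dots,y_r$ be states. Suppose that every event of $x$ lies in some $y_i$, and that every arc leaving $x$ leaves some $y_i$. Then $\mu(x)\le\sum_i\mu(y_i)$.*

*Proof.* For an event $a$, let $\varphi(a)=|\{i:a\in y_i\}|-[a\in x]$. The first hypothesis gives $\varphi\ge0$. For an arc $a\to b$, the difference $\varphi(a)-\varphi(b)$ is the number of $y_i$ that the arc leaves, minus 1 if it leaves $x$. The second hypothesis therefore gives $\varphi(a)\ge\varphi(b)$. Hence each set $z_j=\{a:\varphi(a)\ge j\}$ is a state. Since memory is a sum of event weights,
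$$\sum_i\mu(y_i)-\mu(x)=\sum_{j\ge1}\mu(z_j)\ge0$$
by the non-negativity property. ∎

A junction stops being a tip once one of its children is moved to a gate. We call this **parking** the child.

**Lemma 3.3.** *Let $Z$ be a child of a junction that is a tip. The statuses inside $Z$ can be changed to give a state in which $Z$ is open and the only tip inside $Z$ is a gate. For each gate $g$, the change neither deletes $\mathrm{in}(g)$ nor adds $\mathrm{out}(g)$.*

*Proof.* The component $Z$ is gated, and it is either fresh or done.

If $Z$ is fresh, open every component on the path from $Z$ to its leftmost gate. Wherever this path goes right at a series component, the left child is plain. Mark everything inside that child as done.

If $Z$ is done, open every component on the path from $Z$ to its rightmost gate. Wherever this path goes left at a series component, the right child is plain. Mark everything inside that child as fresh.

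In both cases (R1) holds, because the parent of $Z$ is open and parallel. No gate becomes fresh or newly done, so (R2) holds too. ∎

To **advance** a tip $Z$ that is not a gate, add $\mathrm{in}(A)$ for its leftmost fresh child $A$, or add $\mathrm{out}(Z)$ if it has no fresh child. The result is always a state, since cross edges constrain only the $\mathrm{out}$ events of gates.

*Proof of Theorem 3.1.* Let $r$ be the multiplier in the statement. Partition the charged tips of $x$ into sets $P_1,\dots,P_r$, each of size at most $p$ and possibly empty. Build $y_i$ from $x$ in two steps.

1. At each tip of $x$ that is a junction, park the left child if $i=1$, and the right child if $i\ge2$.
2. While some tip is neither a gate nor a member of $P_i$, advance it.

Step 2 only adds events, so it terminates. At the end $\mathrm{load}(y_i)\le|P_i|\le p$, so $\mu(y_i)\le H_p$. It remains to verify the hypotheses of Lemma 3.2.

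An event is deleted only in Step 1. Such an event lies inside one child of a junction tip, and that child is left alone by Step 1 for either $y_1$ or $y_2$. Hence every event of $x$ lies in some $y_i$. If $x$ has no junction tips, nothing is deleted and $r\ge1$ suffices.

For the arcs we use two properties of the construction.

- **(F1)** For a gate $g$, the event $\mathrm{in}(g)$ is never deleted and $\mathrm{out}(g)$ is never added. In particular, an open gate stays open.
- **(F2)** Let $C$ be open in $x$. Then $C$ stays open unless it is advanced. A child of $C$ that is not open in $x$ keeps its status unless that child is parked or $C$ is advanced.

Consider an arc leaving $x$. If its head is $\mathrm{out}(h)$ for a gate $h$, then its tail is $\mathrm{in}(g)$ for a gate $g$, and by (F1) it leaves every $y_i$. Otherwise, it is one of the arcs defined for a component $C$ that is open in $x$ and is not a gate. Its endpoints belong to $C$ or to children of $C$ that are not open in $x$. By (F2), it suffices to find an $i$ for which those children are not parked and $C$ is not advanced.

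**Case 1: $C$ is a charged tip.** Choose $i$ with $C\in P_i$.

**Case 2: $C$ is a junction tip.** The arc involves only one child of $C$. Choose $i\in\{1,2\}$ so that the other child is parked. That child has an open gate inside it from then on, so $C$ is never a tip during Step 2.

**Case 3: $C$ is not a tip.** No child of $C$ is parked. Take a tip $Z$ of $x$ inside $C$. If $Z$ is charged, choose $i$ with $Z\in P_i$. Otherwise choose any $i$, noting that there is an open gate inside $Z$ after Step 1. Either way $Z$ stays open, so $C$ is never a tip.

Lemma 3.2 now gives $\mu(x)\le rH_p$. ∎

For a price $\lambda\ge0$, define
$$\Phi(\lambda)=\max_x\bigl(\mu(x)-\lambda\,c(x)\bigr).$$
Set $\rho=1$ for plain programs and task graphs, and $\rho=2$ for all other programs.

**Corollary 3.4.** *For every $\lambda\ge0$, we have $H_p\le\Phi(\lambda)+\lambda p$. If $\lambda\ge H_p/p$, then $\Phi(\lambda)\le\rho H_p$.*

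*Proof.* The first claim follows from $c(x)\le\mathrm{load}(x)$. For the second, it suffices to show that $\mu(x)\le(\rho+c(x)/p)H_p$ for all $x$.

This follows from Theorem 3.1 when $\rho=2$, and also for plain programs, which have no junctions. In a task graph, every child of a junction is a parallel combination of components that begin and end with gates. Parking it changes only events of weight zero. We can therefore remove all junction tips without changing $\mu(x)$ or $c(x)$, and then apply the second part of Theorem 3.1. ∎

## 4 Online Approximation with One Minimum Cut

This section presents ApproxCut. The algorithm sets $\lambda=M/((\rho+1)p)$, computes $\Phi(\lambda)$, and returns 0 if $\Phi(\lambda)\le\rho M/(\rho+1)$. Otherwise it returns 1. We may assume that the threshold $M$ is an integer between 0 and $3U$.

**Theorem 4.1.** *If ApproxCut returns 0, then $H_p\le M$. If it returns 1, then $H_p>M/3$, and for plain programs and task graphs $H_p>M/2$. The algorithm makes one pass over the program in $O(T_1)$ time and $O(D+k)$ space, and then computes one minimum $s$–$t$ cut in a graph of size $O(k)$. Its total time is $O(T_1)+k^{1+o(1)}\log U$.*

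Correctness follows from Corollary 3.4. If the output is 0, then $H_p\le\Phi(\lambda)+\lambda p\le M$. If $H_p\le M/(\rho+1)=\lambda p$, then $\Phi(\lambda)\le\rho H_p\le\rho M/(\rho+1)$, so the output is 0. The next two subsections show how to compute $\Phi(\lambda)$.

### 4.1 Reduction to a Minimum Cut

We write the objective $\mu(x)-\lambda c(x)$ as a sum with one term per component. Let $\sigma(C)$ denote the status of $C$.

A work strand $e$ contributes $v_e(\sigma(e))$, which is $0$, $m(e)-\lambda$, or $t(e)$ when $e$ is fresh, open, or done. A gate contributes 0. An internal component $C$ with children $A$ and $B$ contributes $L_C(\sigma(C),\sigma(A),\sigma(B))$. This is $-\infty$ if the three statuses violate (R1), $-\lambda$ if they make $C$ a charged tip, and 0 otherwise. Then $\Phi(\lambda)$ is the maximum of the sum over all status assignments that satisfy (R2).

**Plain components.** For a plain $C$, let $v_C(\sigma)$ be the largest sum of the terms inside $C$, given that $C$ has status $\sigma$. Then
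$$v_C(\sigma)=\max_{\alpha,\beta}\bigl(L_C(\sigma,\alpha,\beta)+v_A(\alpha)+v_B(\beta)\bigr).\tag{1}$$
If the root is plain, $\Phi(\lambda)$ is the largest entry of its vector. Assume from now on that the root is gated.

**Gated components.** Call a component **branching** if both of its children are gated. There are fewer branching components than gates. For a gated $C$, define $\mathrm{core}(C)$ by descending to the unique gated child until reaching a gate or a branching component.

Let $K_C(\sigma,\tau)$ be the largest sum of the terms that are inside $C$ but not inside $\mathrm{core}(C)$, given that $C$ has status $\sigma$ and its core has status $\tau$. If $C=\mathrm{core}(C)$, this is the $3\times3$ max-plus identity matrix. If the left child $A$ is plain and the right child $B$ is gated, then
$$K_C(\sigma,\tau)=\max_{\alpha,\beta}\bigl(L_C(\sigma,\alpha,\beta)+v_A(\alpha)+K_B(\beta,\tau)\bigr).\tag{2}$$
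The case with the roles of the children exchanged is analogous.

A **top** is the root or a child of a branching component. The **reduced graph** keeps the events of the tops, the branching components, and the gates. It keeps the arcs defined for branching components, gates, and cross edges. For each top $C$ with $Q=\mathrm{core}(C)\ne C$, it also has the arcs $\mathrm{in}(C)\to\mathrm{in}(Q)$ and $\mathrm{out}(Q)\to\mathrm{out}(C)$. Its size is $O(k)$.

**Lemma 4.2.** *The events of the reduced graph can be weighted so that $\Phi(\lambda)$ is the largest weight of a set closed under predecessors.*

*Proof.* Fix the statuses of the kept components. Rule (R2) involves only gates, which are kept. The other components fall into independent groups, one for each top, and maximizing over them leaves
$$\sum_{C\text{ top}}K_C\bigl(\sigma(C),\sigma(\mathrm{core}(C))\bigr)+\sum_{C\text{ branching}}L_C\bigl(\sigma(C),\sigma(A),\sigma(B)\bigr).$$
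We show that each term is finite exactly when the corresponding arcs are respected, and that it is then linear in the indicators of the events.

Let $C$ be a top with core $Q\ne C$. The reduced graph orders their events in a chain,
$$\mathrm{in}(C),\ \mathrm{in}(Q),\ \mathrm{out}(Q),\ \mathrm{out}(C).$$
The matrix $K_C$ is finite exactly on the five status pairs given by the prefixes of this chain. Let $\kappa_0=0,\kappa_1,\dots,\kappa_4$ be its values on these prefixes. Adding $\kappa_j-\kappa_{j-1}$ to the weight of the $j$th event reproduces the term. A top that is its own core contributes 0.

Now let $C$ be branching. If it is parallel, it is a junction, and $L_C=0$ whenever (R1) holds. If $C=A;B$, at most one child is open, and only when $C$ is open. Hence
$$L_C=-\lambda\bigl(o(C)-o(A)-o(B)\bigr),\qquad o(Z)=[\mathrm{in}(Z)\in x]-[\mathrm{out}(Z)\in x],$$
which is linear. ∎

A maximum-weight closed set is found by one minimum cut [16]. Join the source to each event of positive weight, and join each event of negative weight to the sink, with the absolute weights as capacities. Reverse every arc and give it a capacity larger than the sum of the absolute weights. The optimum is the total positive weight minus the minimum cut.

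After scaling by $(\rho+1)p$, all capacities are integers bounded by $U^{O(1)}$. The deterministic algorithm of van den Brand et al. [5] solves maximum flow with $m$ edges and integer capacities at most $U'$ in time $m^{1+o(1)}\log U'$. This gives the stated bound for the cut.

### 4.2 Building the Reduced Graph Online

The **summary** of a plain component is its vector $v_C$. The summary of a gated component is its matrix $K_C$ together with a pointer to its core. By (1) and (2), each summary is computed from those of the children in constant time. When a branching component is completed, we output the weights and arcs for it and its two children, and its summary becomes the identity matrix. The root is output last. The pass thus takes $O(T_1)$ time.

To bound the space, consider the stack of ancestors of the node being read. They are of three kinds.

1. Ancestors whose left child is still being read. There are at most $D$ of these, and each stores only its type.
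2. Ancestors whose left child is complete and gated. There are at most $k$ of these, because those children are disjoint. Each stores one summary.
3. Ancestors $C$ whose left child $A$ is complete and plain.

An ancestor of the third kind is not a junction, whatever its right child turns out to be. By (1) and (2), its summary is the max-plus product of the matrix
$$N_C(\sigma,\beta)=\max_\alpha\bigl(L_C(\sigma,\alpha,\beta)+v_A(\alpha)\bigr)$$
with the summary of its right child. This product is associative, so we replace consecutive stack entries of the third kind by their product as soon as they appear. The stack then has $O(D+k)$ entries of constant size. This completes the proof of Theorem 4.1. ∎

### 4.3 Estimating the High-Water Mark

**Corollary 4.3.**

1. *A $(\rho+1)$-approximation of $H_p$ can be computed with $O(\log U)$ calls to ApproxCut.*
2. *For $0<\varepsilon\le1$, one can compute $(\rho+1+\varepsilon)$-approximations for all $p$ at once from $O(\varepsilon^{-1}\log U)$ values of $\Phi$. These can be evaluated side by side in one pass.*
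3. *For every fixed $p$, a 2-approximation of $H_p$ can be computed in polynomial time for all programs.*

*Proof.* (1) If the output at $M=0$ is 0, then $H_p=0$. The output at $M=3U$ is always 0. So in the remaining case, binary search finds an $M$ with output 0 such that $M-1$ has output 1. Then $H_p\le M$ and $M-1<(\rho+1)H_p$. By integrality, $M\le(\rho+1)H_p$.

(2) The load never exceeds $n$, so assume $p\le n$. Choose a set of $O(\varepsilon^{-1}\log U)$ rational prices that contains 0 and meets every interval $[z,(1+\varepsilon)z]$ with $1/n\le z\le U$. Output the minimum of $\Phi(\lambda)+\lambda p$ over this set. Some price satisfies $H_p/p\le\lambda\le(1+\varepsilon)H_p/p$, so Corollary 3.4 gives the bound.

(3) By Theorem 3.1, the quantity $\max\{\mu(x):c(x)\le p\}$ lies between $H_p$ and $2H_p$. To compute it, enumerate the $O(n^p)$ sets $S$ of at most $p$ components. Lemma 4.2 remains valid when each component has its own price. Use price 0 on $S$ and price $U+1$ elsewhere. The empty state has value 0, so the optimum is the largest memory of a state whose charged tips all lie in $S$. ∎

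## 5 Matching Lower Bounds

This section shows that the factors above cannot be improved. In DkS, one is given a graph and an integer, which we write as $j$, and seeks the largest number of edges induced by $j$ vertices.

**Theorem 5.1.** *Fix $\delta>0$.*

- *(a) For every fixed $p\ge1$, it is NP-hard to approximate $H_p$ within $2-\delta$.*
- *(b) If $H_p$ has a polynomial-time $(3-\delta)$-approximation, then the optimum of DkS can be approximated within a constant factor in polynomial time.*
- *(c) The conclusion of (b) also follows from a polynomial-time $(2-\delta)$-approximation for task graphs.*

Let $\alpha(G)$ denote the independence number of a graph $G$. Parts (a) and (b) use the following result. Bansal and Khot [1] derived it from the Unique Games Conjecture, which is proved in [15].

**Theorem 5.2 ([1, 15]).** *For every $\varepsilon>0$, given a graph $G$ on $\nu$ vertices, it is NP-hard to distinguish the case that $G$ has an induced bipartite subgraph on at least $(1-\varepsilon)\nu$ vertices from the case that $\alpha(G)\le\varepsilon\nu$.*

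For $a>0$, write $[+a]$ for a work strand with $m=t=a$, and $[-a]$ for one with $m=0$ and $t=-a$. A component is **idle** in a state if every tip inside it is a gate. An idle open component has an open gate inside it.

### 5.1 A Factor of 2 from Spawns and Syncs

For each vertex $v$ of $G$, define two gadgets:
$$J_v=\Bigl((g_{v,0};[+1])\parallel(g_{v,1};[+1])\Bigr);[-2],$$
$$F_v=[+2];\Bigl(([-1];h_{v,0})\parallel([-1];h_{v,1})\Bigr).$$
The first is the routine of Figure 1, and the second is its time reversal. The program $\mathcal P_G$ is the parallel combination of all gadgets. For each color $b\in\{0,1\}$, it has the cross edges

- $(h_{v,1-b},\,g_{v,b})$ for every vertex $v$, and
- $(h_{u,b},\,g_{v,b})$ for every ordered pair of adjacent vertices $u,v$.

All cross edges go from $F$-gadgets to $J$-gadgets, so the event graph is acyclic. Each gadget always holds between 0 and 2 units of memory.

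**Lemma 5.3.** *If $G$ has an induced bipartite subgraph on $s$ vertices, then $\mathcal P_G$ has a state of load 0 and memory $2s$ in which the root is open. Every state $x$ of $\mathcal P_G$ satisfies*
$$\mu(x)\le\nu+2\alpha(G)+2\,\mathrm{load}(x).$$

*Proof.* Properly 2-color the subgraph. For a vertex $v$ of color $b$, let the branch of $J_v$ containing $g_{v,b}$ be done, and let $g_{v,1-b}$ be open. Let the branch of $F_v$ containing $h_{v,b}$ be fresh, and let $h_{v,1-b}$ be open. For an uncolored vertex, let all four of its gates be open.

A gate $g_{v,b}$ is done only if $v$ has color $b$. In that case $h_{v,1-b}$ is open, and so is $h_{u,b}$ for each neighbor $u$, since $u$ does not have color $b$. Thus (R2) holds. All tips are gates, and each colored vertex holds 2 units.

Now take any state. An idle gadget holds memory only if it has an open gate, and it then holds at most one unit. If an idle $J_v$ holds one unit, then some $g_{v,b}$ is done. If an idle $F_v$ holds one unit, then some $h_{v,b'}$ is fresh.

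Call $v$ *good* if both of its gadgets are idle and hold one unit. The cross edge $(h_{v,1-b},g_{v,b})$ then forces $b'=b$, and we give $v$ this color. Adjacent good vertices $u,v$ cannot share a color $b$, because $g_{v,b}$ would be done while $h_{u,b}$ is fresh. So there are at most $2\alpha(G)$ good vertices.

Each vertex holds at most one unit, plus one if it is good, plus two for each of its gadgets that is not idle. At most $\mathrm{load}(x)$ gadgets are not idle, and the bound follows. ∎

*Proof of Theorem 5.1(a).* By taking disjoint copies of $G$, assume that $\nu\ge p/\varepsilon$. The two cases of Theorem 5.2 give $H_p\ge2(1-\varepsilon)\nu$ and $H_p\le(1+4\varepsilon)\nu$. The ratio tends to 2 as $\varepsilon\to0$. ∎

### 5.2 A Factor of 3 from the Processor Limit

The next lemma turns a DkS instance into a set system, using two-point sampling [6].

**Lemma 5.4.** *Fix $0<\varepsilon\le1/4$. Given a graph $\Gamma$ on $N$ vertices and integers $2\le j\le N$ and $1\le p\le N^2$, one can construct in polynomial time a set $X$ with $|X|\ge p/\varepsilon$, and a subset $X_e$ for each edge $e$, with the following properties.*

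- *(Dense case.) If some $j$ vertices induce at least $p$ edges, then some $p$ of the sets $X_e$ cover at most $\varepsilon|X|$ elements.*
- *(Sparse case.) If every $j$ vertices induce at most $\varepsilon^5p/8$ edges, then any $\varepsilon p$ or more of the sets $X_e$ cover at least $(1-\varepsilon)|X|$ elements.*

*Proof.* Take a prime $q\ge N/\varepsilon$ with $q=O(N/\varepsilon)$. Identify the vertices with distinct elements of $\mathbb F_q$, and let $X=\mathbb F_q^2$. Fix $I\subseteq\mathbb F_q$ of size $\lfloor\varepsilon q/j\rfloor$. Its density $\theta$ lies in $[\varepsilon/(2j),\varepsilon/j]$. Put
$$X_v=\{(a,b):av+b\in I\},\qquad X_{uv}=X_u\cup X_v.$$
Any $j$ vertices cover at most $j\theta|X|\le\varepsilon|X|$ elements, which proves the dense case.

For a uniformly random element of $X$, the events of lying in the sets $X_v$ are pairwise independent. By Chebyshev's inequality, $s$ vertices miss at most a $1/(s\theta)$ fraction of $X$. This fraction is at most $\varepsilon$ when $s\ge2j/\varepsilon^2$.

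Suppose instead that some $\varepsilon p$ or more edges span only $s<2j/\varepsilon^2$ vertices. If $s\le j$, this contradicts sparsity directly. Otherwise, a random set of $j$ of these vertices contains each of the edges with probability
$$\frac{j(j-1)}{s(s-1)}\ge\frac{j^2}{2s^2}>\frac{\varepsilon^4}{8},$$
which again contradicts sparsity. ∎

*Proof of Theorem 5.1(b).* It suffices to distinguish the two cases of Lemma 5.4 for some fixed $\varepsilon$. Trying every $p$ then estimates the DkS optimum within a factor of $8/\varepsilon^5$.

Being in the dense case is an NP property of $(\Gamma,j,p)$. Theorem 5.2 therefore lets us construct a graph $G$ on $\nu$ vertices that has an induced bipartite subgraph on at least $(1-\varepsilon)\nu$ vertices in the dense case, and has $\alpha(G)\le\varepsilon\nu$ in the sparse case.

Let $B=\nu|X|$ and $W=\lceil B/p\rceil$. Then $p\le\varepsilon B$ and $B\le pW\le(1+\varepsilon)B$. Our program is the parallel combination of the following branches.

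- For each $\xi\in X$: a copy of $\mathcal P_G$, followed in series by a gate $d_\xi$.
- For each edge $e$ of $\Gamma$: a gate $b_e$, followed by a work strand $s_e$ with $m=W$ and $t=0$.

Add a cross edge $(d_\xi,b_e)$ whenever $\xi\in X_e$. If $s_e$ is open, then all copies indexed by $X_e$ are done and hold no memory.

**Dense case.** Open $s_e$ for the $p$ edges given by Lemma 5.4, and open $b_e$ for all other edges. For each covered $\xi$, finish its copy and open $d_\xi$. Put every other copy in the load-0 state of Lemma 5.3. The load is $p$, so
$$H_p\ge(1-\varepsilon)|X|\cdot2(1-\varepsilon)\nu+pW\ge(3-4\varepsilon)B.$$

**Sparse case.** Take a state of load at most $p$. By Lemma 5.3, the copies together hold at most $(1+2\varepsilon)\nu$ for each unfinished copy, plus $2p$. If fewer than $\varepsilon p$ strands $s_e$ are open, the memory is at most
$$(1+2\varepsilon)B+2p+\varepsilon pW\le(1+6\varepsilon)B.$$
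Otherwise, at most $\varepsilon|X|$ copies are unfinished, and the memory is at most
$$\varepsilon(1+2\varepsilon)B+2p+pW\le(1+6\varepsilon)B.$$
The ratio between the two cases tends to 3 as $\varepsilon\to0$. ∎

*Proof of Theorem 5.1(c).* Set $\nu=1$ in the definitions of $B$ and $W$. For each $\xi\in X$, create a task $[+1]$ and a task $[-1]$ that depends on it. Let the task $s_e$ depend on the $[-1]$ tasks of all $\xi\in X_e$.

In the dense case, run the $p$ chosen tasks $s_e$ while each uncovered $\xi$ holds its unit. This uses at least $(2-\varepsilon)B$ memory. In the sparse case, each $\xi$ holds at most one unit, and it holds none if it is covered by a running $s_e$. The two estimates above again give $H_p\le(1+6\varepsilon)B$. ∎

### 5.3 Signals That Are Not Scheduling Points

Our model lets a worker switch threads when it sends a signal, for example to run the thread it has just woken. A runtime that forbids this has fewer executions, so an output of 0 from ApproxCut remains a valid guarantee for it. A matching lower bound on its memory, however, cannot be computed efficiently.

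Call a program **rigid** if a cross edge may also start at a work strand $e$, giving the arc $\mathrm{out}(e)\to\mathrm{out}(h)$.

**Theorem 5.5.** *For every $\varepsilon>0$, it is NP-hard to approximate $H_1$ within $n^{1-\varepsilon}$ on rigid programs.*

*Proof.* Given $G$, combine in parallel the gadgets
$$\Bigl((g_v;[+1])\parallel(g_v';s_v)\Bigr);[-1],$$
where $s_v$ is a work strand of zero weight. Add a cross edge $(s_u,g_v)$ for every ordered pair of adjacent vertices.

Each gadget holds at most one unit. If an idle gadget holds one unit, then $g_v$ is done and $g_v'$ is open, so $s_v$ is not done. Such gadgets form an independent set, and hence $H_1\le\alpha(G)+1$.

Conversely, let $S$ be independent. For $v\notin S$, open $g_v$ and finish the right branch. For $v\in S$, open $g_v'$ and finish the left branch. This state has load 0 and memory $|S|$, so $H_1\ge\alpha(G)$.

The program has $5\nu$ strands. For every $\varepsilon>0$, approximating $\alpha(G)$ within $\nu^{1-\varepsilon}$ is NP-hard [20], and the theorem follows. ∎

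## 6 Related Work

This section places the results among earlier work on memory analysis and on the techniques we use.

**Related theoretical work.** The memory model, the non-negativity property, and the threshold problem come from Kaler et al. [9]. Their rule of keeping only strands that contribute more than $M/2p$ is the precursor of our price $\lambda$. Marchal et al. [13] compute the maximum memory of a task DAG in polynomial time when processors are unlimited. Bathie et al. [2] add the processor limit, prove NP-hardness, and give an integer program, a rounding heuristic, and an exact algorithm for series-parallel graphs. Finding a *good* schedule, rather than bounding the worst one, is a separate problem [8, 11].

The closest approximation result is due to Doron-Arad and Shachnai [7]. Using the Lagrangian framework of [10], they give a polynomial-time 2-approximation for budgeted independent set in perfect graphs. They also show that 2 is optimal on bipartite graphs under the Small Set Expansion Hypothesis. In our terms, their algorithm covers task graphs of single strands with $t\equiv0$, and their lower bound anticipates Theorem 5.1(c). It does not cover memory that persists between strands or the behavior of workers at spawns and syncs. These are the subject of Theorem 3.1, and the latter is the source of the factor 3.

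The reduction from closed sets to cuts is Picard's [16], and the matrices in Section 4 are a form of tree contraction [14]. The best known approximation factor for DkS is about $N^{1/4}$ [3]. Its NP-hardness has so far been reported only for factors close to 1 [18].

**Related tools.** Race detectors for futures also treat a program as series-parallel pieces joined by extra edges. The detector of Utterback et al. [19] runs in time almost linear in $T_1$, plus a term quadratic in the number of future operations. Theorem 4.1 has the same form, with an almost-linear second term.

## 7 Conclusion

The worst-case memory of a program with arbitrary dependencies can be tested within a factor of 3 by one linear-time pass and one minimum cut on its non-fork-join part. Under the assumptions of Section 5, this factor is optimal, as is the factor 2 for task graphs and for fixed $p$.

Several questions remain. We have not implemented ApproxCut. Any minimum-cut solver can be used in it, and the size of the reduced graph on real programs deserves measurement. On the theoretical side, our reductions would make the factor 3 optimal under P ≠ NP if DkS is NP-hard to approximate within every constant. We also do not know whether some constant factor can be achieved in strictly linear time, without any flow computation.

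## Appendix A: Properties of the Model

This appendix relates the definition of $H_p$ to executions and to the definition in [9]. A **$p$-processor execution** is an ordering of all events in which every prefix is a state of load at most $p$.

**Proposition A.1.** *For $p\ge1$, every state of load at most $p$ is a prefix of a $p$-processor execution.*

*Proof.* We delete events one at a time until none is left, keeping the load at most $p$. Adding or deleting one event creates at most one new tip.

Suppose some tip $Z$ is not a gate. If $Z$ has a done child, delete $\mathrm{out}(A)$ for its rightmost done child $A$. Otherwise delete $\mathrm{in}(Z)$. The deleted event has no successor in the state, and $Z$ ceases to be a tip, so the load does not grow. If the load is 0, delete any maximal event, which leaves the load at most 1. Reversing these deletions gives the execution up to the given state.

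To complete the execution, advance a non-gate tip whenever there is one, which does not increase the load. When the load is 0, add any minimal missing event. ∎

In [9], the water mark $W(A)$ of an antichain $A$ of strands is the sum of three quantities: $m$ over $A$, $t$ over the predecessors of $A$, and $t$ over the *companion components* of $A$. A companion is a child of a parallel component that has positive total $t$ and contains no strand of $A$, while its sibling does contain one.

**Proposition A.2.** *For a plain program, $H_p$ is the maximum of $W(A)$ over antichains with $|A|\le p$.*

*Proof.* Consider a state whose tips form a nonempty set $A$ of strands. Then $A$ is an antichain, and the open components are exactly the strands of $A$ and their ancestors. Every nonempty antichain arises in this way.

A non-open child of an open series component is done exactly when it is the left child. These done children contain exactly the predecessors of $A$. A non-open child of an open parallel component may be either fresh or done, and the best choice is done when its total is positive. The largest memory of such a state is therefore $W(A)$.

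It remains to reduce to states of this form. If a tip is not a strand, open its leftmost fresh child, or reopen its right child if both children are done. Repeating this moves each tip to a strand $e$. It preserves the load and changes the memory by $m(e)\ge0$ or by $m(e)-t(e)\ge0$. The two states with no tips are handled by first opening or reopening the root, which does not decrease the memory. ∎
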